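\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hl}{\mathsf{r}}

\title{Uniform bounds for large vacuum space-times with a translation space-like Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vacuum Einstein equations with a translation space-like Killing field, for asymptotically flat data of any size and with no other symmetry. We construct a single chart on the whole maximal future development in which the $2+1$ dimensional quotient metric and its inverse are bounded, uniformly in time and up to any singularity. The curvature obeys a scale invariant integral bound, and the frequency shift is bounded along the light rays which define the chart. As a consequence, the quotient has no first singularity which is strong in the sense of Tipler. For small data the metric stays uniformly close to the Minkowski metric, under a scale invariant assumption which, for time symmetric data, is only the smallness of the energy. The coordinates of a point are given by the mean width and the Steiner point of its past on the initial surface. We do not prove global regularity.
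\end{abstract}

\section{Introduction}

This paper concerns large solutions of the vacuum Einstein equations which are invariant under a space-like translation. Such a solution has the form
$$\mathbf g=e^{-2\lambda}g+e^{2\lambda}(dx^3+A)^2,$$
where $g$, $\lambda$ and $A$ are defined on the three dimensional quotient $M$. If $\varpi$ is the twist potential and $\Phi=(\lambda,\varpi)$, the equations become (see \cite{moncrief})
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\Phi:(M,g)\to(\mathbb H^2,\mathbf h)\ \text{is a wave map},\\
\Ric(g)=\Phi^*\mathbf h,
\end{array}\right.
\qquad \mathbf h=2d\lambda^2+\tfrac12e^{-4\lambda}d\varpi^2.
\end{equation}
In the polarized case $\varpi=0$, and $\phi=\sqrt2\lambda$ is a scalar field with $R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi$.

The main conjecture on this system asserts that every asymptotically flat solution is regular and geodesically complete (see the introduction of \cite{ags}). It is known in two situations. For data which are small in high order norms, Huneau proved existence in exponential time \cite{hun1}, and then for all time when the field has compact support \cite{hun2}. For large data it holds under a second continuous symmetry, by the work of Berger, Chru\'sciel and Moncrief \cite{bcm} and of Andersson, Gudapati and Szeftel \cite{ags}. For large data with one Killing field, the results of Ida \cite{ida} and of Galloway, Schleich and Witt \cite{gsw} exclude trapped surfaces. We know of no pointwise estimate for the metric in that setting. Our purpose is to prove one, on the entire maximal development.

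\subsection{Einstein--Rosen waves and a Kasner singularity}\label{secex}

Two polarized solutions show what can be expected. For an Einstein--Rosen wave,
$$g=e^{2a}(-dt^2+dr^2)+r^2d\theta^2,\qquad
\partial_ra=\frac r2\left((\partial_t\phi)^2+(\partial_r\phi)^2\right),\qquad a|_{r=0}=0.$$
The function $a$ increases with $r$, up to a limit $a_\infty$. The deficit angle at infinity is $2\pi\alpha$, where $1-\alpha=e^{-a_\infty}$. Hence the metric is controlled by $\alpha$ alone. The frequency of a radial light ray is proportional to $e^{-a}$, so it changes at most by the factor $(1-\alpha)^{-1}$. This argument depends on the area radius $r$, which has no analogue without the rotational symmetry.

On the other hand, the quotient of one of the Kasner solutions is
$$g=-dt^2+|t|(dx_1^2+dx_2^2),\qquad \phi=\tfrac1{\sqrt2}\log|t|,\qquad t<0.$$
Along a null geodesic $\gamma$ which reaches $t=0$ at the affine time $b$, the frequency is infinite in the limit, and $\Ric(\dot\gamma,\dot\gamma)=\frac29(b-s)^{-2}$. Every Jacobi field normal to $\gamma$ is crushed to zero. We will show that asymptotically flat data cannot produce a singularity of this kind.

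\subsection{The initial data}

The Einstein tensor $G$ of a solution of \eqref{sys} satisfies the dominant energy condition
\begin{equation}\label{dec}
G(W,W')\geq0\quad\text{for all future causal vectors } W,W'.
\end{equation}
This is the only consequence of the equations that we use. Throughout the paper, $(M,g)$ is a smooth three dimensional space-time which satisfies \eqref{dec} and has a smooth space-like Cauchy surface $\Sigma$. We identify $\Sigma$ with $\R^2$, with coordinates $y$. Its induced metric is $h$, its future unit normal is $n$, and $M^+=I^+(\Sigma)$. The main example is the maximal development of data for \eqref{sys}.

\begin{df}\label{defaf}
We call $(M,g)$ asymptotically flat if there are $\alpha\in[0,1)$, $\Lambda\geq1$, a closed disc $B\subset\Sigma$ and a smooth future unit time-like vector field $T$ along $\Sigma$ such that
\begin{itemize}
\item $\Lambda^{-1}|dy|^2\leq h\leq\Lambda|dy|^2$ and $|g(T,n)|\leq\Lambda$,
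\item $T$ is parallel along $\Sigma\setminus B$,
\item the holonomy around any large counterclockwise circle, which is a rotation about $T$, has angle at most $2\pi\alpha$.
\end{itemize}
\end{df}

The angle is a real number, followed continuously as the circle shrinks to a point. It is the deficit angle. For instance, suppose that $d\Phi$ has compact support on $\Sigma$, and that the end of $\Sigma$ is a graph of slope at most $\kappa<1$ in the spinning cone
$$-(dt+Jd\theta)^2+dr^2+(1-\alpha)^2r^2d\theta^2.$$
Then the definition holds, with $T=\partial_t$ outside a disc. The condition $\alpha<1$ only says that the cone has a positive opening. Nothing is assumed to be small.

We call the data \emph{time symmetric} if the second fundamental form of $\Sigma$ in $M$ vanishes. In that case one can take $T=n$, and the deficit angle is the energy $\int_\Sigma G(n,n)$. No support condition is needed.

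\subsection{Some basic tools}

\paragraph{Achronal graphs} By \cite{bs} we can write $M=\R\times\Sigma$ and $g=-N^2d\tau^2+h_\tau$, with $\Sigma=\{\tau=0\}$ and all level sets of $\tau$ Cauchy. We orient $M$ by $(\tau,y_1,y_2)$, and we denote the projection onto $\Sigma$ by $\Pi$. If $K\subset J^+(\Sigma)$ is compact, then
$$S_K=\partial\left(J^-(K)\cup J^-(\Sigma)\right)$$
is achronal. It is the graph of a compactly supported Lipschitz function $F\geq0$.

\paragraph{Causality} We use the following facts from \cite[Chapter 10]{oneill}. The end points of a causal curve are chronologically related, unless the curve is a null pregeodesic with no conjugate point in its interior. A null geodesic normal to a space-like curve enters the chronological future of that curve after a focal point.

\paragraph{Shadows and generators} The \emph{shadow} of $x\in M^+$ is the compact connected set
$$D_x=J^-(x)\cap\Sigma.$$
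A \emph{generator} of $x$ is a null geodesic from a point $y\in\Sigma\setminus I^-(x)$, its \emph{foot}, to $x$. Every point of $\partial D_x$ is a foot. Two generators of $x$ can meet only at their end points.

The tangent of a generator at its foot is a positive multiple of $n-\nu$, for a unit vector $\nu$ tangent to $\Sigma$. By considering a point of the generator close to $y$, we see that $D_x$ contains a small smooth disc which has $y$ on its boundary and outward normal $\nu$ at $y$.

\paragraph{The coordinates} Let $v_\vt=(\cos\vt,\sin\vt)$ and $f_\vt(y)=v_\vt\cdot y$. We write $\langle\cdot\rangle$ for the mean over $\vt\in\R/2\pi\mathbb Z$, and we set
\begin{equation}\label{defX}
u_\vt(x)=\max_{D_x}f_\vt,\qquad t=\langle u_\vt\rangle,\qquad z=2\langle u_\vt v_\vt\rangle,\qquad X=(t,z).
\end{equation}
Thus $2t$ is the mean width of the convex hull of $D_x$, and $z$ is its Steiner point. In Minkowski space-time these are the usual coordinates. In general we have
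\begin{equation}\label{width}
\tfrac1\pi\diam D_x\leq t(x)\leq\tfrac12\diam D_x,\qquad |y-z(x)|\leq2\diam D_x\quad\text{for }y\in D_x.
\end{equation}

\paragraph{Rays} Let $\gamma_{y,\vt}$ be the null geodesic which starts from $y\in\Sigma$ with tangent $|\nabla f_\vt|_hn-\nabla f_\vt$. A segment of $\gamma_{y,\vt}$ from $y$ to $x$ is a \emph{$\vt$-ray} if $u_\vt(x)=f_\vt(y)$. Its tangent is denoted by $\ell_\vt$.

Suppose that $y$ maximizes $f_\vt$ on $D_x$. The interior disc shows that $\nu$ points along $\nabla f_\vt$ for every generator with foot $y$. So this generator is unique and is a $\vt$-ray, and $y$ is not a maximum point for any other direction. Since $u_\vt$ is non-decreasing along future causal curves, initial segments of rays are rays.

\paragraph{Notation} For future unit time-like vectors at the same point, let $d(U,U')=\operatorname{arccosh}|g(U,U')|$. Then $|g(W,U)|\leq e^{d(U,U')}|g(W,U')|$ for every causal vector $W$. The constants $c,C>0$, and those in $\lesssim$ and $\simeq$, never depend on the point of $M^+$.

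\subsection{Main results}

\begin{thm}\label{main}
Let $(M,g)$ be asymptotically flat. There is a constant $C$ with the following properties.
\begin{enumerate}
\item The map $X$ is a $C^1$ diffeomorphism from $M^+$ onto an open subset of $\{t>0\}$. It extends continuously to $\Sigma$ by $X(y)=(0,y)$. In this chart, everywhere on $M^+$,
$$|g_{ab}|+|g^{ab}|\leq C,\qquad g^{00}\leq-C^{-1}.$$
\item The Lorentzian distance from $\Sigma$ to $x$, the diameter of $D_x$ and the inradius of its convex hull all lie between $C^{-1}t(x)$ and $Ct(x)$.
\item Along every ray, $C^{-1}\leq dt(\ell_\vt)\leq C$.
\item Let $|\mathrm{Riem}|$ be the size of the components of the curvature in this chart. For $x\in M^+$ and $x'\in J^+(x)$,
$$\int_{J^+(x)\cap J^-(x')}|\mathrm{Riem}|\,d\mathrm{vol}\leq C\left(t(x')-t(x)\right),\qquad
\int_{M^+\cap J^-(x)}|\mathrm{Riem}|\,d\mathrm{vol}\leq Ct(x).$$
For a solution of \eqref{sys}, the same bounds hold for $|\partial\Phi|^2$.
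\end{enumerate}
The constant depends only on $\alpha$, $\Lambda$, and on $g$ and $T$ in a neighbourhood of $B$. For time symmetric data it depends only on $\alpha$ and $\Lambda$.
\end{thm}

A \emph{singular point} is a set $P=I^-(\beta)$, where $\beta$ is a future inextendible causal curve and $P\cap\Sigma$ is bounded. The curve can always be taken time-like \cite{gkp}. We call $P$ a \emph{first singularity} if it contains no other singular point. Global regularity means that there is no singular point.

\begin{cor}\label{weak}
Let $(M,g)$ be asymptotically flat. The map $X$ is onto $\{t>0\}$ if and only if there is no singular point.

If $P$ is a singular point, then $P\cap M^+$ has finite volume and $|\mathrm{Riem}|$ is integrable on it. Moreover $\partial P$ contains a future inextendible null geodesic $\gamma:[0,b)\to M$, with $\gamma(0)\in\Sigma$ and $b<\infty$, such that
\begin{equation}\label{tipler}
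C^{-1}\leq dt(\dot\gamma)\leq C,\qquad\int_0^b(b-s)\Ric(\dot\gamma,\dot\gamma)\,ds<\infty.
\end{equation}
If $P$ is a first singularity, then $P=I^-(\gamma)$. For $s_0$ close to $b$, the norm of a nontrivial normal Jacobi field which vanishes at $s_0$, taken modulo $\dot\gamma$, has a positive limit at $b$.
\end{cor}

A singularity is strong in the sense of Tipler \cite{tipler} if such Jacobi fields are crushed along every geodesic which ends there. So no first singularity of the quotient is strong. The integral in \eqref{tipler} is the one in the criterion of Clarke and Kr\'olak \cite{ck}.

For small data the bound is close to optimal. Let $(e_1,e_2)$ be the Gram--Schmidt frame of $(\partial_{y_1},\partial_{y_2})$, and let $\omega$ be the connection form of $g$ along $\Sigma$ in the frame $(n,e_1,e_2)$. Let $m$ be the Minkowski metric. The next result does not require Definition \ref{defaf}.

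\begin{thm}\label{small}
There are absolute constants $\ep_0,C$ with the following property. Suppose that, for some $\ep\leq\ep_0$,
\begin{equation}\label{hypsmall}
|h_{ij}-\delta_{ij}|\leq\ep,\qquad\int_I|\omega|\leq\ep\quad\text{for every straight segment }I\subset\Sigma.
\end{equation}
Then $X$ is a $C^1$ diffeomorphism from $M^+$ onto a set $\{0<t<t_*(z)\}$, where $t_*$ is either identically infinite or $(1+C\ep)$-Lipschitz. In this chart,
$$|g_{ab}-m_{ab}|\leq C\ep\quad\text{on }M^+.$$
If the data are time symmetric and complete, and $\int_\Sigma G(n,n)\leq\ep$, then \eqref{hypsmall} holds in suitable coordinates.
\end{thm}

\paragraph{Comments on the results}
\begin{itemize}
\item These results fall short of the conjecture. They give no pointwise control of the derivatives of the metric, they do not exclude weak singularities, and they do not give geodesic completeness. The frequency is controlled along rays and along the geodesics in Corollary \ref{weak}, but not along all null geodesics. The statement on Tipler's condition concerns the quotient metric.
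\item The estimates are a priori: no continuation criterion and no decay is assumed in $M^+$. They hold in particular up to a Cauchy horizon, if there is one.
\item The Einstein--Rosen waves show that the constant in the third point of Theorem \ref{main} must blow up as $\alpha\to1$.
\item Condition \eqref{hypsmall} is scale invariant. It holds for the data of \cite{hun1}, whose connection is a small multiple of $d\theta$ plus a small term of order $(1+r)^{-1-\delta}$. It also allows arbitrarily large and concentrated curvature.
\end{itemize}

\paragraph{Similarities with earlier work}
\begin{itemize}
\item Under \eqref{dec}, the Lorentz holonomy of growing loops on a space-like surface is monotone. This is due to Carroll, Farhi, Guth and Olum \cite{cfgo} for particles, and to Menotti and Seminara \cite{ms} for general matter. It is our starting point.
\item Bonk and Lang \cite{bl} proved that a complete plane of finite total curvature, whose positive part is less than $2\pi$, is bi-Lipschitz to the Euclidean plane. Theorem \ref{main} is a dynamical counterpart of their result, with a different proof.
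\item As in the work of Fiala \cite{fiala} and Hartman \cite{hartman} on parallel curves, we use the fact that almost every wave front is piecewise smooth.
\end{itemize}

\paragraph{Differences with \cite{hun1,hun2}}
\begin{itemize}
\item No gauge equation is solved. The chart is read off from the causal structure, so it exists wherever the solution does.
\item There is no background metric and no bootstrap. The part played there by the decay of waves is played here by the sign of the curvature on null hypersurfaces.
\end{itemize}

In Section \ref{struct} we bound the holonomy of loops on achronal surfaces. In Section \ref{coord} we show that $X$ is $C^1$ and injective. Section \ref{model} treats small data. In Section \ref{estim} we state the estimates for large data and deduce Theorem \ref{main} from them. They are proved in Sections \ref{secbord}, \ref{secjac} and \ref{secflux}. Section \ref{secsing} contains the proof of Corollary \ref{weak}.

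\section{Structure of the curvature}\label{struct}

\subsection{The circle of null directions}

A future unit time-like vector $U$ parametrizes the future null directions at a point by
$$p_\psi=U+e(\psi),$$
where $e(\psi)$ runs counterclockwise over the unit circle of $U^\perp$. We set $E_\psi=\partial_\psi p_\psi$. Since $M$ is contractible, these circles can be unrolled into lines in a consistent way. Parallel transport $P_\beta$ along a curve $\beta$ then acts as an increasing map of $\psi\in\R$, which commutes with translation by $2\pi$. Inequalities between holonomies refer to this action.

Define the cross product by $g(W_1\times W_2,\cdot)=-\mathrm{vol}(\cdot,W_1,W_2)$. In a positive orthonormal frame, $e_1\times e_2=e_0$. Moreover $p_\psi\times E_\psi=p_\psi$. In three dimensions the curvature is given by
$$R(W_1,W_2,W_3,W_4)=G(W_1\times W_2,W_3\times W_4),$$
with the convention that $R(e_1,e_2,e_1,e_2)$ is the sectional curvature. So the holonomy of an infinitesimal parallelogram $(W_1,W_2)$ moves $\psi$ by $G(W_1\times W_2,p_\psi)$. For a family of loops $s\mapsto\beta_\mu(s)$ with a fixed base point, the variation formula for the holonomy becomes
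\begin{equation}\label{var}
\partial_\mu\left(P_{\beta_\mu}\psi\right)=P_{\beta_\mu}'(\psi)\int G(\partial_\mu\beta\times\partial_s\beta,p_\psi)\,ds,
\end{equation}
where $p_\psi$ is parallel along $\beta_\mu$.

\subsection{Loops on achronal surfaces}

\begin{lm}\label{lmorder}
Let $\beta$ be a loop in $S_K$, based at $y_0\in\Sigma$, whose projection is a piecewise smooth counterclockwise Jordan curve. Let $\hl\subset\Sigma\cap S_K$ be a half-line issued from $y_0$ which does not meet $\Pi(\beta)$ again. Let $\beta'$ be the counterclockwise boundary of a large disc or square in $\Sigma$, based at its intersection with $\hl$. Then
$$\id\leq P_\beta\leq P_\hl^{-1}P_{\beta'}P_\hl,$$
where $P_\hl$ is the transport along $\hl$ from $y_0$ to $\beta'$.
\end{lm}

\begin{proof}
Consider first a smooth graph over $\Sigma$ with no time-like tangent plane. If $(W_1,W_2)$ is tangent to it and positively oriented, then $W_1\times W_2$ is future causal. The inside of a smooth counterclockwise Jordan curve can be swept by loops with a fixed base point. By \eqref{var} and \eqref{dec}, the holonomy of such a curve is at least $\id$.

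We now approximate $S_K$, over a large disc, by such graphs. Write $\|\xi\|_{\tau,y}=N|\xi|_{h_\tau}$ for covectors on $\Sigma$. Achronality means $\|dF\|_{F,y}\leq1$ almost everywhere. If $F_\eta$ is the mollification of $F$ at scale $\eta$, then $\|dF_\eta\|_{F_\eta,y}\leq1+C\eta$, by convexity of the norm. Set
$$\widetilde F_\eta=F_\eta-\eta w,\qquad w=e^{2CF_\eta}\geq1.$$
If $C$ is large enough, then for small $\eta$,
$$\|d\widetilde F_\eta\|_{\widetilde F_\eta,y}\leq(1-2C\eta w)(1+C\eta w)(1+C\eta)\leq1.$$

Parallel transport is continuous under uniform convergence of curves of bounded length. Hence the holonomy is at least $\id$ for every loop in $S_K$ whose projection is such a limit of smooth counterclockwise Jordan curves. This applies to $\beta$, which gives the first inequality. It also applies to the boundary of the annulus between $\beta$ and $\beta'$, slit along $\hl$. Thus $P_\beta^{-1}P_\hl^{-1}P_{\beta'}P_\hl\geq\id$.
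\end{proof}

\begin{lm}\label{lmboost}
Let $H$ be a lifted Lorentz transformation such that $\psi\leq H\psi\leq\psi+2\pi\alpha$ for all $\psi$, in the parametrization given by $U$. If $\alpha<1$, then $\eta=d(HU,U)$ satisfies
$$e^\eta\leq\tan^2\frac{\pi(1+\alpha)}4,\qquad H'(\psi)\geq e^{-\eta}.$$
\end{lm}

\begin{proof}
The map $H$ is a boost of rapidity $\eta$ followed by a rotation. With a suitable origin of angles, the boost multiplies $\tan(\psi/2)$ by $e^\eta$. Its derivative is at least $e^{-\eta}$, and its displacement takes the extreme values $\pm(4\arctan e^{\eta/2}-\pi)$. The rotation does not change the oscillation of the displacement. Hence $2(4\arctan e^{\eta/2}-\pi)\leq2\pi\alpha$.
\end{proof}

In the asymptotically flat case we combine the two lemmas as follows. In the situation of Lemma \ref{lmorder}, let $U$ be the vector at $y_0$ obtained by transporting $T$ from infinity along $\hl$. Since $\hl$ meets $B$ in a segment of bounded length, $d(U,T)\leq C$. In the parametrization given by $U$,
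\begin{equation}\label{key}
\psi\leq P_\beta\psi\leq\psi+2\pi\alpha,\qquad d(P_\beta U,U)\leq C,\qquad P_\beta'\geq c.
\end{equation}

\section{The coordinates}\label{coord}

This section uses only global hyperbolicity.

\subsection{Regularity}

\begin{prp}\label{prpC1}
The map $X$ is $C^1$ on $M^+$, and extends continuously to $\Sigma$ by $X(y)=(0,y)$. At each point the $\vt$-ray is unique for all but countably many $\vt$, and
\begin{equation}\label{dX}
dX=\langle q_\vt\otimes du_\vt\rangle,\qquad q_\vt=(1,2v_\vt),\qquad du_\vt=-g(\ell_\vt,\cdot).
\end{equation}
If $x_k\to x$ and the $\vt$-ray of $x$ is unique, then the $\vt$-rays of $x_k$ converge to it.
\end{prp}

\begin{proof}
Let $\gamma_{y,\vt}$ be a $\vt$-ray of $x$. Choose a point $\gamma_{y,\vt}(s_0)$ slightly before $x$, in a convex normal neighbourhood of $x$, and set $x_\mu=\gamma_{y+\mu v_\vt,\vt}(s_0)$. Then $u_\vt(x_\mu)\geq u_\vt(x)+\mu$.

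In a variation through null geodesics, the scalar product of the variation field with the tangent is constant along each geodesic. Evaluating it on $\Sigma$ gives $g(\partial_\mu x_\mu,\ell_\vt)=-1$. By the implicit function theorem, each $x'$ near $x$ lies on the future light cone of $x_{\mu(x')}$, where $\mu$ is smooth, $\mu(x)=0$ and $d\mu(x)=-g(\ell_\vt,\cdot)$. In a smooth local chart this yields
\begin{equation}\label{support}
u_\vt(x')\geq u_\vt(x)-g(\ell_\vt(x),x'-x)-C_0|x'-x|^2.
\end{equation}
The segments of the geodesics $\gamma_{y,\vt}$ which end in a given compact subset of $M^+$ form a compact family. So $C_0$ and the size of the neighbourhood are locally uniform in $x$, and uniform in $\vt$.

Exchanging $x$ and $x'$ in \eqref{support} shows that $u_\vt$ is locally Lipschitz, uniformly in $\vt$. Hence limits of rays are rays, which gives the last assertion. A planar convex set has at most countably many edges, so the $\vt$-ray of $x$ is unique for all but countably many $\vt$. For such $\vt$, the two forms of \eqref{support} show that $u_\vt$ is differentiable at $x$, with the stated differential. Dominated convergence gives \eqref{dX} and the continuity of $dX$. Finally, $D_x$ shrinks to $\{y\}$ when $x\to y\in\Sigma$.
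\end{proof}

Since $du_\vt(W)\geq0$ for future causal $W$, formula \eqref{dX} gives
\begin{equation}\label{cone}
|dz(W)|\leq2\,dt(W)\quad\text{for all future causal }W.
\end{equation}

\subsection{Injectivity}

\begin{prp}\label{prpinj}
The map $X$ is injective on $M^+$.
\end{prp}

\begin{proof}
Suppose that $X(x)=X(x')$ and $x\neq x'$. The continuous function $w(\vt)=u_\vt(x)-u_\vt(x')$ is orthogonal to $1$, $\cos\vt$ and $\sin\vt$.

Assume first that $w\equiv0$. The two shadows have the same convex hull. An exposed point $y$ of this hull belongs to both shadows, so the corresponding geodesic $\gamma_{y,\vt}$ contains both $x$ and $x'$. Say that $x'$ is the later one. Two different directions then give two different generators of $x'$ which meet at $x$. This is impossible.

Assume now that $w\not\equiv0$. Then there are $\vt_1,\dots,\vt_4$, in cyclic order, at which $w$ has the signs $+,-,+,-$. Otherwise some trigonometric polynomial of degree one would have the same sign as $w$ wherever $w\neq0$, apart from at most two points. This is the argument of Sturm and Hurwitz.

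Let $y_i$ maximize $f_{\vt_i}$ on $D_x\cup D_{x'}$. Then $y_1,y_3\in D_x\setminus D_{x'}$ and $y_2,y_4\in D_{x'}\setminus D_x$. The four half-lines $y_i+\R_+v_{\vt_i}$ are outward normals to a convex set at distinct points, so they are disjoint. The rays from $y_1$ and $y_3$ to $x$ do not meet $J^-(x')$, since their feet are not in $D_{x'}$. In the same way, the rays from $y_2$ and $y_4$ to $x'$ do not meet $J^-(x)$.

Join the first and third half-lines by the two rays to $x$. Join the second and fourth by the two rays to $x'$. We obtain two disjoint simple curves in $S_{\{x,x'\}}$. Their projections are disjoint proper curves in the plane, whose ends alternate at infinity. This contradicts the Jordan curve theorem.
\end{proof}

\section{A model problem: small data}\label{model}

The small data case shows how Lemma \ref{lmorder} is used, without the difficulties of the general case.

\begin{proof}[Proof of Theorem \ref{small}]
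Fix $x\in M^+$ and two directions $\vt\neq\vt'$. Let $y,y'$ be the feet of a $\vt$-ray and of a $\vt'$-ray of $x$, and let $Q$ be a large square around $D_x$. Consider the counterclockwise loop in $S_{\{x\}}$ made of the two rays, of the outward half-lines $y+\R_+v_\vt$ and $y'+\R_+v_{\vt'}$ up to $\partial Q$, and of an arc of $\partial Q$. We base it at the point where the first half-line meets $\partial Q$.

Apply Lemma \ref{lmorder}, with the rest of this half-line and with a larger square. By \eqref{hypsmall}, the upper bound in that lemma moves each $\psi$ by $O(\ep)$. So the holonomy of our loop is $\id+O(\ep)$.

The part of the loop which lies in $\Sigma$ consists of at most seven segments. Hence the frames at $x$ obtained by transporting $(n,e_1,e_2)$ along the two rays differ by $O(\ep)$. At the foot of a ray, $\ell_\vt=n-\cos\vt\,e_1-\sin\vt\,e_2+O(\ep)$. Therefore
$$g(\ell_\vt,\ell_{\vt'})=-1+\cos(\vt-\vt')+O(\ep)\quad\text{at }x.$$
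By \eqref{dX},
$$g(\nabla X^a,\nabla X^b)=\frac1{4\pi^2}\iint q_\vt^a\,q_{\vt'}^b\,g(\ell_\vt,\ell_{\vt'})\,d\vt\,d\vt'=m^{ab}+O(\ep).$$
So $X$ is a local diffeomorphism, and it is injective by Proposition \ref{prpinj}.

Consider a coordinate line issued from $X(x)$ towards decreasing $t$, with $|dz|\leq(1-C\ep)|dt|$. As long as it lies in the image of $X$, it corresponds to a time-like curve, which stays in the compact set $J^-(x)\cap J^+(\Sigma)$. Hence it can be continued down to $t=0$. This gives the stated form of the image.

The assertion on time symmetric data is proved in Appendix \ref{apcheb}.
\end{proof}

For large data this argument can still bound $dX$ from above. It gives no lower bound, because the vectors $\ell_\vt$ might all become almost parallel. To exclude this, we have to study the whole outer boundary of the shadow.

\section{The main estimates and proof of Theorem \ref{main}}\label{estim}

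From now on $(M,g)$ is asymptotically flat.

\subsection{Regular points}

We call $x\in M^+$ \emph{regular} if no generator has its foot conjugate to $x$, and if no two generators have the same foot with opposite normals $\nu$. The following lemma is proved in Appendix \ref{apreg}.

\begin{lm}\label{lmreg}
Almost every $x\in M^+$ is regular. If $x$ is regular, $\partial D_x$ is a finite union of disjoint piecewise smooth Jordan curves. At a smooth point there is a single generator, and $\nu$ is the outward normal. At a corner, the interior angle of $D_x$ lies in $(\pi,2\pi)$.
\end{lm}

For regular $x$, let $\Gamma_x$ be the outer component of $\partial D_x$, oriented counterclockwise. Generators with foot on $\Gamma_x$ are called \emph{outer}. Rays are outer generators. If $x'$ is a regular point on an outer generator of $x$, then the part of this generator up to $x'$ is an outer generator of $x'$, because $D_{x'}\subset D_x$.

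For any $x$, let $\mathcal A(x)$ be the $h$-area of $D_x$ with its holes filled in. This function is non-decreasing along future causal curves.

\subsection{The estimates}

\begin{prp}\label{prpframe}
At each regular point $x$ there is a future unit time-like vector $T_x$ such that $d(P_\gamma T,T_x)\leq C$ for every outer generator $\gamma$.
\end{prp}

We parametrize the null directions at $x$ by $p_\psi=T_x+e(\psi)$, and we extend $p_\psi$ and $E_\psi$ by parallel transport. Let $\mathcal G_x$ be the set of directions of the generators whose feet are smooth points of $\Gamma_x$. It is a finite union of intervals. For $\psi\in\mathcal G_x$, write the foot as $y(\psi)=\exp_x(-\sigma(\psi)p_\psi)$. By Proposition \ref{prpframe},
\begin{equation}\label{norm}
|g(p_\psi,T)|\simeq|g(p_\psi,n)|\simeq1\quad\text{at }y(\psi).
\end{equation}

Along the generator, with the past directed parameter $\rho\in[0,\sigma]$, the Jacobi field $\partial_\psi\exp_x(-\rho p_\psi)$ equals $-j(\rho)E_\psi$ modulo $p_\psi$. Here
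\begin{equation}\label{jacobi}
j''=-\Ric(p_\psi,p_\psi)\,j,\qquad j(0)=0,\qquad j'(0)=1.
\end{equation}
There is no conjugate point, so $j>0$ on $(0,\sigma]$. By \eqref{dec}, $j$ is concave. Set $k(\psi)=\max(j'(\sigma),0)$. The length element of $\Gamma_x$ is $dl=j(\sigma)d\psi$, and concavity gives
\begin{equation}\label{concave}
k\sigma\leq j(\sigma)\leq\sigma,\qquad 0\leq k\leq1.
\end{equation}

\begin{prp}\label{prpexp}
At each regular point, $\int_{\mathcal G_x}k(\psi)\,d\psi\geq c$.
\end{prp}

\begin{prp}\label{prpsize}
For almost every $x$, we have $\mathcal A(x)\simeq t(x)^2$, and $\sigma(\psi)\simeq t(x)$ for all $\psi\in\mathcal G_x$.
\end{prp}

\begin{prp}\label{prpjac}
For almost every $x$, we have $|\det dX|\geq c$, the determinant being taken in an orthonormal frame at $x$.
\end{prp}

The first two propositions are proved in Section \ref{secbord}, and the last two in Section \ref{secjac}.

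\subsection{Proof of Theorem \ref{main}}

Let $x$ be a point where these propositions hold, and use an orthonormal frame with first vector $T_x$. On $\Sigma$ we have $|g(\ell_\vt,T)|\simeq1$. So Proposition \ref{prpframe} gives $|g(\ell_\vt,T_x)|\simeq1$, and \eqref{dX} gives $|dX|\leq C$. By Proposition \ref{prpjac}, $|dX^{-1}|\leq C$ as well. Hence the matrix $g(\nabla X^a,\nabla X^b)$ and its inverse are bounded at almost every point. This matrix is continuous, so the bounds hold everywhere. With Propositions \ref{prpC1} and \ref{prpinj}, we conclude that $X$ is a $C^1$ diffeomorphism onto its image.

Let $V=-\nabla t=\langle\ell_\vt\rangle$. By \eqref{cone}, for a future causal vector $W$ at $x$,
$$|g(V,W)|=dt(W)\simeq|dX(W)|\simeq|g(T_x,W)|.$$
Taking $W=p_\psi$ for all $\psi$, we obtain
\begin{equation}\label{V}
-g(V,V)\simeq1,\qquad d(V/|V|,T_x)\leq C.
\end{equation}
The first bound extends to all of $M^+$ by continuity. This proves the first point.

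By \eqref{V}, a causal curve from $\Sigma$ to $x$ has length at most $Ct(x)$. An integral curve of the continuous field $V$, followed backwards from $x$, reaches $\Sigma$ and has length at least $ct(x)$. The diameter of $D_x$ is given by \eqref{width}. The inradius of a planar convex set is at least its area divided by its perimeter. So Proposition \ref{prpsize} bounds the inradius from below for almost every $x$, and then for every $x$ by continuity of the $u_\vt$. This proves the second point.

At an interior point of a $\vt$-ray, this ray is the only $\vt$-ray, because two generators of a later point cannot meet. By Proposition \ref{prpC1}, it is therefore a limit of rays of points where \eqref{V} holds. Proposition \ref{prpframe} then yields
\begin{equation}\label{rayframe}
d(P_\gamma T,V/|V|)\leq C\quad\text{along every ray }\gamma.
\end{equation}
This implies the third point. The fourth point is deduced from \eqref{rayframe} in Section \ref{secflux}.

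Apart from $\alpha$ and $\Lambda$, the data enter the proofs only through the bounds on $\int|\nabla T|$ along straight lines and along $\Gamma_x$. These integrals vanish for time symmetric data, which gives the last assertion. \qed

\section{The boundary of the shadow}\label{secbord}

\subsection{Its length}

\begin{lm}\label{lmlength}
The length of $\partial D_x\cap B$ is bounded independently of $x\in M^+$.
\end{lm}

\begin{proof}
Consider the points $x'\in J^+(B)$ with $0<\tau(x')\leq\delta$. After a dilation by $1/\tau(x')$, the boundary of $D_{x'}$ is $C^2$ close to an ellipse of bounded size and eccentricity. So we can fix $\delta$ such that all these shadows are convex and have diameter at most $1$. Those with $\tau(x')=\delta$ contain a disc of some fixed radius $r_0>0$. This settles the case $\tau(x)\leq\delta$.

If $\tau(x)>\delta$, then $D_x$ is the union of the $D_{x'}$ with $x'\in J^-(x)$ and $\tau(x')=\delta$. Keep those which meet $B$. They can be divided into a bounded number of classes, in each of which they contain a common disc of radius $r_0/2$. The union of a class is star-shaped with respect to this disc and has diameter at most $2$. Its boundary is thus a Lipschitz radial graph, of length at most $C(r_0)$. Every point of $\partial D_x\cap B$ lies on one of these boundaries.
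\end{proof}

If a unit time-like vector $U$ is parallel along a curve in $\Sigma$, then $d(U,T)$ varies by at most $\int|\nabla T|$. Since $\nabla T=0$ outside $B$, Lemma \ref{lmlength} shows that
\begin{equation}\label{arc}
d(U,T)\ \text{varies by at most }C\text{ along any arc of }\Gamma_x.
\end{equation}

\subsection{Comparison of the generators}

\begin{proof}[Proof of Proposition \ref{prpframe}]
Let $\gamma_0$ be a $\vt$-ray of $x$, with foot $y_0$, and let $\hl=y_0+\R_+v_\vt$. Let $U$ be the vector at $y_0$ defined before \eqref{key}. We set $T_x=P_{\gamma_0}U$.

Let $\gamma$ be another outer generator, with foot $y\neq y_0$. Let $\beta$ be the loop which follows $\Gamma_x$ from $y_0$ to $y$, goes up $\gamma$, and comes down $\gamma_0$. It lies in $S_{\{x\}}$. The projections of the two generators are disjoint, except at $\Pi(x)$, and lie in the interior of $D_x$, except for their feet. So $\Pi(\beta)$ is a counterclockwise Jordan curve, and \eqref{key} applies. If $U'$ is the transport of $U$ along the arc from $y_0$ to $y$, we obtain $d(P_\gamma U',T_x)\leq C$. By \eqref{arc}, $d(U',T)\leq C$.
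\end{proof}

We record a consequence of planarity. The projections of the outer generators are disjoint arcs inside $\Gamma_x$, issued from $\Pi(x)$. Their initial directions are in the same cyclic order as the angles $\psi$. Hence
\begin{equation}\label{order}
\psi\in\mathcal G_x\mapsto y(\psi)\in\Gamma_x\quad\text{preserves the cyclic order.}
\end{equation}

\subsection{The total expansion}

\begin{proof}[Proof of Proposition \ref{prpexp}]
Keep $y_0$ and $U$ as above, and extend $U$ by parallel transport along $\Gamma_x$, for one turn. Along $\Gamma_x$ we follow the null direction of $n-\nu$, where $\nu$ is the outward normal. At each corner we let $\nu$ turn by the exterior angle, which is negative by Lemma \ref{lmreg}. By the theorem of turning tangents, this direction has advanced by exactly $2\pi$ when we come back to $y_0$.

Transport it back to $y_0$ along $\Gamma_x$, and let $\Theta$ be the resulting angle in the parametrization given by $U$. By \eqref{key}, applied to the loop $\Gamma_x$,
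$$\Theta_{\rm final}=P_{\Gamma_x}^{-1}(\Theta_{\rm initial}+2\pi)\geq\Theta_{\rm initial}+2\pi(1-\alpha).$$
The angle $\Theta$ decreases at each corner. On a smooth arc, the direction is that of $p_\psi$, and the covariant derivative of $p_\psi$ along $\psi\mapsto y(\psi)$ is $j'(\sigma)E_\psi$ modulo $p_\psi$. Thus
$$\frac{d\Theta}{d\psi}=\frac{j'(\sigma)}{|g(p_\psi,U)|}\lesssim k(\psi),$$
by \eqref{arc} and \eqref{norm}. Integrating gives $2\pi(1-\alpha)\lesssim\int_{\mathcal G_x}k\,d\psi$.
\end{proof}

\section{The light cones do not collapse}\label{secjac}

\subsection{Affine length and area}

The bundle of null directions over $M^+$ fibres both over $M^+$ and over the manifold of null geodesics. Fubini's theorem therefore gives the following principle.

\begin{quote}
(F) If a property holds at almost every point of $M^+$, then for almost every $x$ and almost every null geodesic through $x$, it holds at almost every point of this geodesic in $M^+$.
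\end{quote}

The function $\sigma$ is continuous on $\mathcal G_x$, so it is enough to estimate it for almost every $\psi$.

\begin{proof}[Proof of Proposition \ref{prpsize}]
\emph{Step 1: $t\lesssim\sigma$.} By (F), we may consider an outer generator $\gamma:[0,s]\to M$ of $x$ whose points are almost all regular. Normalize it by $g(\dot\gamma(0),T)=-1$, so that $s\simeq\sigma$ by \eqref{norm}. At a regular point $x'$ of $\gamma$, both $\gamma$ and the rays of $x'$ are outer generators. Proposition \ref{prpframe} gives
\begin{equation}\label{both}
|g(\dot\gamma,T_{x'})|\simeq1,\qquad|g(\ell_\vt,T_{x'})|\simeq1.
\end{equation}
Hence $dt(\dot\gamma)=\langle|g(\ell_\vt,\dot\gamma)|\rangle\leq C$. Integrating, we get $t(x)\lesssim\sigma$.

\emph{Step 2: growth of the area.} Let $x$ be a regular point at which Step 1 holds, and let it move along a future causal curve with initial velocity $W$. Near a smooth point of $\Gamma_x$, the new shadow contains the inner side of a smooth arc, which moves outwards with normal speed
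$$\frac{|g(W,p_\psi)|}{|g(n,p_\psi)|}.$$
The numerator is evaluated at $x$ and the denominator at the foot; see \eqref{world} in Appendix \ref{apreg}. The shadow grows everywhere, so we may discard neighbourhoods of the corners and then let them shrink. By \eqref{norm}, \eqref{concave} and Step 1, the lower right derivative of $\mathcal A$ satisfies
$$D_W\mathcal A\gtrsim\int_{\mathcal G_x}|g(W,p_\psi)|\,j(\sigma)\,d\psi\gtrsim t(x)\int_{\mathcal G_x}|g(W,p_\psi)|\,k(\psi)\,d\psi.$$
For some $\psi_0$ we have
$$|g(W,p_\psi)|\geq\tfrac12|g(W,T_x)|\left(1-\cos(\psi-\psi_0)\right).$$
Since $0\leq k\leq1$ and $\int k\geq c$, a fixed part of the mass of $k$ lies at a definite distance from $\psi_0$. Moreover $\mathcal A\lesssim t^2$ by \eqref{width}. Therefore
\begin{equation}\label{growth}
D_W\sqrt{\mathcal A}\gtrsim|g(W,T_x)|.
\end{equation}

\emph{Step 3: $\sigma\lesssim\sqrt{\mathcal A}$.} By (F) again, we may consider an outer generator $\gamma$ along which \eqref{both} and \eqref{growth} hold almost everywhere. The monotone function $\sqrt{\mathcal A\circ\gamma}$ then has derivative at least $c$ almost everywhere. Hence $\sqrt{\mathcal A(x)}\gtrsim s\simeq\sigma$.

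We have shown that $t\lesssim\sigma\lesssim\sqrt{\mathcal A}\lesssim t$.
\end{proof}

\subsection{The Jacobian}

\begin{proof}[Proof of Proposition \ref{prpjac}]
Let $x$ be a regular point at which Proposition \ref{prpsize} holds, and write $t=t(x)$. For almost every $\vt$, let $y_\vt$ be the foot of the unique $\vt$-ray. It is a smooth point of $\Gamma_x$, so
$$\ell_\vt=\kappa_\vt\,p_{\psi(\vt)},\qquad\kappa_\vt\simeq1,\qquad\psi(\vt)\in\mathcal G_x.$$
The outward half-lines $y_\vt+\R_+v_\vt$ are disjoint and lie outside $\Gamma_x$. Hence $\vt\mapsto y_\vt$ preserves the cyclic order. By \eqref{order}, so does $\vt\mapsto\psi(\vt)$.

Let $\Delta(\vt_1,\vt_2,\vt_3)$ be the determinant with rows $(1,\cos\vt_i,\sin\vt_i)$. Its sign is given by the cyclic order of the angles, and
$$|\Delta|=4\prod_{i<i'}\left|\sin\frac{\vt_i-\vt_{i'}}2\right|.$$
Use a positive orthonormal frame with first vector $T_x$. The Cauchy--Binet formula and \eqref{dX} give
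\begin{equation}\label{binet}
\det dX=\frac4{6(2\pi)^3}\iiint\kappa_{\vt_1}\kappa_{\vt_2}\kappa_{\vt_3}\,
\Delta(\vt_1,\vt_2,\vt_3)\,\Delta\big(\psi(\vt_1),\psi(\vt_2),\psi(\vt_3)\big)\,d\vt_1d\vt_2d\vt_3.
\end{equation}
The integrand is nonnegative. It remains to bound it from below on a set of definite measure.

By \eqref{order}, an interval of directions $\psi$ corresponds to an arc of $\Gamma_x$. By \eqref{concave} and Proposition \ref{prpsize}, $dl\lesssim t\,d\psi$. Hence
\begin{equation}\label{sep}
|y_\vt-y_{\vt'}|\lesssim t\operatorname{dist}\big(\psi(\vt),\psi(\vt')\big),
\end{equation}
where the distance is taken on the circle.

The convex hull of $D_x$ has area at least $ct^2$ and diameter at most $Ct$. So it lies between two concentric discs, of centre $o$ and radii $r_1\simeq r_2\simeq t$, with $r_1\leq r_2$. Let $y$ be a point of the hull. If $|y_\vt-y|\leq r_1/2$, then
$$(y-o)\cdot v_\vt\geq(y_\vt-o)\cdot v_\vt-\frac{r_1}2\geq\frac{r_1}2.$$
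Such angles $\vt$ lie in an arc of length at most $2\arccos(r_1/2r_2)\leq\pi-r_1/r_2$. Given $\vt_1$, there is thus a set of $\vt_2$ of measure at least $\pi$ with $|y_{\vt_2}-y_{\vt_1}|\geq r_1/2$. Given $\vt_1$ and $\vt_2$, there is a set of $\vt_3$ of measure at least $2r_1/r_2$ for which $y_{\vt_3}$ is at distance at least $r_1/2$ from both points.

We have found a set of triples, of measure at least $c$, whose three feet are separated by $r_1/2$. On this set the last factor in \eqref{binet} is at least $c$ in absolute value, by \eqref{sep}. The integral of $|\Delta(\vt_1,\vt_2,\vt_3)|$ over any set of measure at least $c$ is bounded from below. Hence $\det dX\geq c$.
\end{proof}

\section{The energy estimate}\label{secflux}

The last point of Theorem \ref{main} comes from a bound on the flux through the level sets of $u_\vt$.

\begin{prp}\label{prpflux}
For every $\vt$ and all $a<a'$,
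$$\int_{M^+\cap\{a\leq u_\vt\leq a'\}}G(\ell_\vt,V)\,d\mathrm{vol}\leq C(a'-a).$$
\end{prp}

\begin{proof}
We fix $\vt$ and omit it. Let $b(y)\in(0,\infty]$ be the supremum of the parameters $s$ for which $\gamma_y|_{[0,s]}$ is a ray. Every point of $M^+$ is $\gamma_y(s)$ for some $y$ and some $0<s\leq b(y)$.

Let $s<b(y)$. Then $\gamma_y$ is the only ray of $\gamma_y(s)$. This point is not focal to the line $\{f=f(y)\}$. Otherwise a later point of the ray would lie in the chronological future of this line, and $u$ would be larger than $f(y)$ there.

Parametrize $\Sigma$ by $u=f(y)$ and by the $h$-arc length $l$ on the lines $\{f=u\}$, increasing in the direction $v_{\vt+\pi/2}$. Let $\jmath>0$ be the norm of the Jacobi field $\partial_l\gamma$. Since $g(\partial_l\gamma,\ell)=0$ and $g(\partial_u\gamma,\ell)=-1$, we have
$$d\mathrm{vol}=\jmath\,ds\,dl\,du,\qquad\partial_l\gamma\times\ell=\jmath\,\ell.$$
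In particular $(y,s)\mapsto\gamma_y(s)$ is a local diffeomorphism at this point. By the last assertion of Proposition \ref{prpC1}, all nearby pairs $(y,s)$ define rays. So $b$ is lower semicontinuous. By the change of variables formula, it suffices to prove, on each line, that
\begin{equation}\label{flux}
\int\!\!\int_0^{b}G(\ell,V)\,\jmath\,ds\,dl\leq C.
\end{equation}

Take an interval $[l_0,l_1]$ on the line $\{f=u_0\}$ and a smooth function $0<b_0(l)<b(y(l))$. The strip
$$K=\{\gamma_{y(l)}(s):\ l_0\leq l\leq l_1,\ 0\leq s\leq b_0(l)\}$$
is embedded, and $u=u_0$ on it. The function $u$ increases strictly along future time-like curves. So $K$ and the half-plane $\{f\geq u_0\}$ both lie in $S_K$.

Let $\beta_l$ be the boundary of the part of $K$ over $[l_0,l]$, based at $y(l_0)$. It follows the line, goes up the ray at $l$, returns along the top of the strip, and goes down the ray at $l_0$. Estimate \eqref{key} applies to it, with $\hl=y(l_0)+\R_+v_\vt$. Only the ray at $l$ contributes to \eqref{var}. The mean of $p_\psi$ over $\psi$ is $U$. Hence
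$$\frac d{dl}\,\frac1{2\pi}\int_0^{2\pi}(P_{\beta_l}\psi-\psi)\,d\psi\geq c\int_0^{b_0(l)}G(\ell,U)\,\jmath\,ds,$$
where $U$ is transported along the line and then along the ray. The quantity which is differentiated lies between $0$ and $2\pi\alpha$.

Along the line $d(U,T)\leq C$. So \eqref{rayframe} gives $d(U,V/|V|)\leq C$ along the ray, and \eqref{dec} gives $G(\ell,V)\lesssim G(\ell,U)$. We integrate in $l$. Then we let $b_0$ increase to $b$ and $[l_0,l_1]$ increase to the whole line. This proves \eqref{flux}.
\end{proof}

On $J^+(x)\cap J^-(x')$ we have $u_\vt(x)\leq u_\vt\leq u_\vt(x')$. We apply Proposition \ref{prpflux} and take the mean over $\vt$. Since $\langle\ell_\vt\rangle=V$,
$$\int_{J^+(x)\cap J^-(x')}G(V,V)\,d\mathrm{vol}\leq C\left(t(x')-t(x)\right).$$
On $M^+\cap J^-(x)$ we use in the same way the bounds $-u_{\vt+\pi}(x)\leq u_\vt\leq u_\vt(x)$.

By \eqref{dec} and the first point of Theorem \ref{main}, $G(V,V)$ dominates all components of $G$ in the chart. It therefore dominates all components of the curvature. For a solution of \eqref{sys}, it is also comparable to $|\partial\Phi|^2$. The fourth point of Theorem \ref{main} follows.

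\section{The singular points}\label{secsing}

\begin{proof}[Proof of Corollary \ref{weak}]
\emph{The image of $X$.} Let $P=I^-(\beta)$ be a singular point, with $\beta$ time-like. Along $\beta$ the function $t$ is increasing and bounded. By \eqref{cone}, $X(\beta)$ converges. The limit is not in the image of $X$, since $\beta$ is inextendible. So $X$ is not onto. The set $X(P\cap M^+)$ is bounded by \eqref{width}. The assertions on the volume and on the curvature thus follow from Theorem \ref{main}.

Conversely, suppose that $X$ is not onto. Its image is open, so it has a boundary point in $\{t>0\}$. Let $X(x_k)$ converge to this point. The sequence $x_k$ has no accumulation point in $M$, and by \eqref{width} its shadows lie in a fixed disc. Causal curves from $\Sigma$ to $x_k$ have a future inextendible limit curve. Since the $u_\vt$ are continuous, the shadows of its points lie in the same disc. Its past is a singular point.

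\emph{The geodesic.} Let $P=I^-(\beta)$ again. Choose points $x_k$ with $\beta(\mu_k)\ll x_k\ll\beta(\mu_{k+1})$, where $\mu_k$ tends to the end of the parameter interval. We take them regular, and such that \eqref{V} holds almost everywhere along almost every generator. This is possible by (F).

By Proposition \ref{prpexp}, the set of $\psi\in\mathcal G_{x_k}$ with $j'(\sigma)\geq c_1$ has positive measure, for a fixed $c_1>0$. For such a direction, concavity gives $j(\rho)\geq c_1\rho$. By \eqref{jacobi},
$$\int_0^\sigma\rho\Ric(p_\psi,p_\psi)\,d\rho\leq\frac{1-j'(\sigma)}{c_1}\leq\frac1{c_1}.$$
The left hand side does not depend on the normalization of the affine parameter. We can therefore choose outer generators $\gamma_k:[0,s_k]\to M$ of $x_k$, with $g(\dot\gamma_k(0),T)=-1$, such that
$$\int_0^{s_k}(s_k-s)\Ric(\dot\gamma_k,\dot\gamma_k)\,ds\leq C,\qquad dt(\dot\gamma_k)\simeq1.$$
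The second bound follows from \eqref{both}, \eqref{V} and the continuity of $dt$. It shows that $s_k$ is bounded.

After extraction, $s_k\to s_*$ and the initial vectors converge. Let $\gamma:[0,b)\to M$ be the maximal geodesic with the limiting initial vector. If $b>s_*$, then $x_k$ would converge in $M$, and $\beta$ would stay in a compact set. So $b\leq s_*$, and Fatou's lemma gives \eqref{tipler}.

The geodesic $\gamma$ lies in $\overline P$. The open sets $I^-(x_k)$ increase to $P$ and $\gamma_k(0)\notin I^-(x_k)$, so $\gamma(0)\notin P$. Hence $\gamma\subset\partial P$. Its past is a singular point contained in $P$. It is equal to $P$ if $P$ is a first singularity.

\emph{The Jacobi fields.} Choose $s_0$ such that $\int_{s_0}^b(b-s)\Ric(\dot\gamma,\dot\gamma)\,ds\leq\frac12$. Let $j''=-\Ric(\dot\gamma,\dot\gamma)j$, with $j(s_0)=0$ and $j'(s_0)=1$. Since $\gamma$ is achronal, $j$ is positive and concave on $(s_0,b)$. In particular $j(s)\leq s-s_0$, and
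$$j(s)=s-s_0-\int_{s_0}^s(s-s')\Ric(\dot\gamma,\dot\gamma)\,j\,ds'\geq\frac{s-s_0}2.$$
So $j$ has a positive limit at $b$.
\end{proof}

\appendix

\section{Regular points}\label{apreg}

We prove Lemma \ref{lmreg}. Denote by $\gamma_{y,\nu}$ the geodesic issued from $y\in\Sigma$ with tangent $n-\nu$.

\paragraph{Conjugate feet} Suppose that $x=\gamma_{y_0,\nu_0}(s_0)$ is conjugate to $y_0$ along a generator. The scalar Jacobi field has a simple zero at $s_0$. So nearby geodesics have a conjugate parameter $s(y,\nu)$, which depends smoothly on $(y,\nu)$. Set
$$\Xi(y,\nu)=\gamma_{y,\nu}(s(y,\nu)).$$
This is a smooth map between three dimensional manifolds, and $\partial_\nu\Xi$ is a multiple of $\dot\gamma$.

Suppose that $\partial_\nu\Xi(y_0,\nu_0)\neq0$. Then $\nu\mapsto\Xi(y_0,\nu)$ is a null curve through $x$. Take $\nu_1\neq\nu_0$ such that $\Xi(y_0,\nu_1)$ precedes $x$ on this curve. Follow $\gamma_{y_0,\nu_1}$ up to that point, and then the null curve up to $x$. This causal curve is not a pregeodesic: its tangent at $x$ is that of $\gamma_{y_0,\nu_0}$, but its initial direction is different. So $y_0\in I^-(x)$, which is a contradiction.

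Hence $x$ is a critical value of $\Xi$. Countably many such maps suffice, and by Sard's theorem these points form a null set.

\paragraph{Opposite normals} Let $x_0$ and $y_0$ be joined by a generator along which they are not conjugate. Points $x$ and $y\in\Sigma$ near them are joined by a unique nearby geodesic, parametrized by $[0,1]$. If $p$ is its tangent, the function $\varphi(x,y)=\frac12g(p,p)$ is smooth, and
\begin{equation}\label{world}
d_x\varphi=g(p,\cdot),\qquad d_y\varphi=-g(p,\cdot)|_{T\Sigma}.
\end{equation}
Near $y_0$, the set $\{\varphi(x,\cdot)\leq0\}$ is contained in $D_x$. It is bounded by a smooth arc with outward normal $\nu$.

Two such generators with the same foot give two functions $\varphi_1,\varphi_2$, whose differentials in $x$ are independent. So $\{\varphi_1=\varphi_2=0\}$ is a three dimensional submanifold of $M\times\Sigma$. Its projection to $M$ is critical wherever $d_y\varphi_1$ and $d_y\varphi_2$ are proportional. This is the case if the normals are opposite, and Sard's theorem applies again. Thus almost every point is regular.

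\paragraph{The boundary} Let $x$ be regular and $y\in\partial D_x$. The generators of $x$ form a compact family, and the foot is an immersion as a function of the direction at $x$. So finitely many generators have foot $y$, with functions $\varphi_1,\dots,\varphi_N$. Near $y$, the boundary $\partial D_x$ lies in the union of the arcs $\{\varphi_i=0\}$, and $D_x$ contains each set $\{\varphi_i\leq0\}$.

The normals of these arcs are distinct and no two are opposite, so the arcs are pairwise transverse. Hence, near $y$, the set where all the $\varphi_i$ are positive is of one of three types. It is empty, or it is one side of an arc if $N=1$, or it is a curvilinear sector of angle in $(0,\pi)$. This set is connected and does not meet $\partial D_x$. Since $y\in\partial D_x$, it is nonempty and it is exactly the complement of $D_x$ near $y$. The lemma follows by compactness.

\section{Coordinates for time symmetric data}\label{apcheb}

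Let the data be time symmetric and complete. The Gauss curvature of $h$ is $\mathcal K=G(n,n)\geq0$, and we assume $\int\mathcal K\leq\ep$. The connection $\omega$ reduces to that of $h$. We show that \eqref{hypsmall} holds in Chebyshev coordinates. Their existence is classical (see \cite{sd}), and we recall the argument because we need the estimate on $\omega$.

Let $Y:\R^2\to\Sigma$ solve $\nabla_1\partial_2Y=0$, where $Y(\cdot,0)$ and $Y(0,\cdot)$ are orthogonal unit speed geodesics. This is the characteristic problem for wave maps in $1+1$ dimensions. The equation gives $|\partial_1Y|=|\partial_2Y|=1$, so the solution is global and smooth.

Let $e_1=\partial_1Y$, and complete it to an orthonormal frame in which $\partial_2Y=\cos\chi\,e_1+\sin\chi\,e_2$. Then
$$\nabla e_1=-\partial_1\chi\,dy_1\otimes e_2,\qquad\partial_1\partial_2\chi=-\mathcal K\sin\chi,\qquad\chi=\frac\pi2\ \text{on the axes}.$$
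The area element is $|\sin\chi|\,dy$. So if $Y$ is injective in the interior of the square $Q_a=[-a,a]^2$, then
\begin{equation}\label{cheb}
\int_{-a}^a\sup_{|y_2|\leq a}|\partial_1\chi|\,dy_1\leq\ep,\qquad\left|\chi-\frac\pi2\right|\leq\ep\quad\text{on }Q_a.
\end{equation}

The map $Y$ is an embedding of $Q_a$ for small $a$. Suppose that this fails for a first value of $a$. By \eqref{cheb}, $Y$ is still an immersion of $Q_a$. So some straight segment is mapped to a simple loop with a single corner. By \eqref{cheb}, the integral of the geodesic curvature of this loop is $O(\ep)$. The Gauss--Bonnet formula gives $2\pi\leq\pi+O(\ep)$, which is false for small $\ep$.

Hence $Y$ is an injective immersion of $\R^2$. The pulled back metric $dy_1^2+2\cos\chi\,dy_1dy_2+dy_2^2$ is complete, so $Y$ is a diffeomorphism. The coordinate $y_1$ is monotone along a straight segment. Therefore \eqref{cheb} gives \eqref{hypsmall}, with $|\omega|$ taken to be the operator norm.

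\end{document}
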